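\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\ex{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\re{\mathbb{R}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}
\def\g{\gamma}
\def\eps{\varepsilon}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\title[]{The extinction threshold of a metapopulation in a random landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT.
We consider the stochastic, spatially realistic Levins model on a random set of patches in $\re^d$, $d\ge2$, with $M$ patches per unit volume and colonization radius~$1$. The contact process on the random geometric graph is a special case. Levins's model places the extinction threshold where the ratio of colonization to extinction rates equals~$1$. We prove that the true threshold is $1+(1-V+o(1))\g_M$ as $M\to\infty$. Here $V$ is the variance to mean ratio of the patch counts, and $\g_M$ is explicit, of order $M^{-1}\log M$ in the plane and $M^{-1}$ in higher dimensions. Thus regular landscapes raise the threshold and clustered landscapes lower it. In a Poisson landscape, the effects of the random dynamics and of the random patch locations cancel at this order. We also show that, across the window of width~$\g_M$, the equilibrium occupation probabilities follow Levins's formula once the threshold has been corrected, and we find the error made by using the metapopulation capacity to predict the threshold.

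\section{Introduction}

Many authors have asked how far Levins's model \cite{Levins} can be trusted for a metapopulation that is stochastic and spatially extended. Ovaskainen and Cornell \cite{OC06,CO08} placed the patches at the points of a stationary point process, and expanded the equilibrium occupancy about its Levins value for long colonization ranges; see also \cite{OEtAl}. They found that stochasticity reduces occupancy, and that positive correlation in the landscape increases it. Barbour, McVinish and Pollett compared the stochastic model with its deterministic counterpart over bounded time intervals \cite{BMP15}. They then proved that the deterministic equilibrium on randomly placed patches is locally close to Levins's \cite{BMP18}, where the metapopulation is sufficiently viable. None of these results locates the extinction threshold, which is the quantity of most concern when habitat is being lost \cite{HO00,OH03}. Near the threshold, the occupancy is as small as the corrections to it. One can compute the point at which a truncated expansion vanishes, as Finkelshtein \cite{Fink} does for a related model, but this need not be the threshold of the process.

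The stochastic model is a contact process, and on a regular lattice its threshold is well understood. Bramson, Durrett and Swindle \cite{BDS} found the order of its distance from the mean field value, Durrett and Perkins \cite{DP} found the constant for $d\ge2$, and van der Hofstad and Sakai \cite{HS} refined the error for $d>4$. Randomly placed patches are harder to handle. A Poisson landscape contains arbitrarily dense clumps, so that the deterministic model persists however small the colonization rate is. It is a theorem of M\'enard and Singh \cite{MS} that the stochastic threshold on the random geometric graph is positive at all.

In this paper, we determine the threshold up to and including the first correction to Levins's value, in every dimension $d\ge2$, for a family of landscapes that ranges from regular through Poisson to clustered. The correction is the difference of two terms of the same order. One is the loss of colonizers to patches that are already occupied, which is the mechanism identified in \cite{BDS,DP}. The other is a gain, due to fluctuations in the density of patches. In the plane, it is the analogue of the logarithmic renormalization of the parabolic Anderson model \cite{HL}, which also arises for branching random walks in a random environment \cite{PR}. We then approximate the equilibrium of the stochastic model near the threshold, patch by patch.

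The proofs rest on one estimate, for the mean number of descendants of a single occupied patch after a suitable time. Persistence follows by comparison with oriented percolation, as in \cite{BDS,DP}. For extinction, we must show that the rare regions in which the metapopulation is viable cannot sustain one another. Here we use a multiscale argument, in the manner of Klein \cite{Klein}.

\section{The extinction threshold of a metapopulation}

We take the colonization radius as the unit of length, and the mean lifetime of a local population as the unit of time. The density of patches is then a number~$M$, which corresponds to $nr^d/A$ in~\cite{BMP18}. We fix $d\ge2$, and make the following assumptions.
\begin{itemize}
\item[(A)] Colonization kernel: The function $k\colon\re^d\to[0,\infty)$ is an even, bounded probability density, which is continuous at~$0$ and vanishes outside the unit ball.
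\item[(B)] Patch locations: A random variable $\nu\in\{0,1,2,\ldots\}$ is given, with $\ex\nu>0$ and $\ex e^{c\nu}<\infty$ for some $c>0$. Space is tiled by a lattice of cubes of volume $\ex\nu/M$, called \emph{cells}. The numbers of patches in the cells are independent copies of~$\nu$. Given these numbers, the locations $z_i$ of the patches are independent and uniform in their cells.
\end{itemize}
We write
\[
   V := \operatorname{Var}\nu/\ex\nu .
\]
If $\nu$ is Poisson, the patches form a Poisson process of intensity~$M$, and $V=1$. This is the infinite volume form of the uniform landscape in~\cite{BMP18}. The choice $\nu=1$ gives a perturbed lattice, with $V=0$, and overdispersed $\nu$ give clustered landscapes, with $V>1$.

Given the landscape, the set $X_t$ of occupied patches has the transitions
\begin{equation}\label{rates}
\begin{array}{lll}
  X\to X\cup\{i\} &\text{at rate}\quad \lambda M^{-1}\sum_{j\in X}k(z_i-z_j), & i\notin X;\\[2pt]
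  X\to X\setminus\{i\} &\text{at rate}\quad 1, & i\in X.
\end{array}
\end{equation}
The corresponding Levins model, $\dot q=\lambda q(1-q)-q$, has threshold $\lambda=1$ and equilibrium $(1-1/\lambda)_+$.

We use the graphical construction of the process \cite{Liggett}. Each patch carries extinction marks at rate~$1$, and arrows from $i$ to $j$ occur at rate $\lambda k(z_i-z_j)/M$. Then $X_t$ is the set of patches reached from $X_0$ by paths that run forward in time, may follow arrows, and avoid the marks. The process \emph{restricted} to a set of patches uses only the paths within that set. The process is additive and self-dual, and it satisfies Harris's inequality. We write $\bP_Y$ and $\bE_Y$ for the law of the dynamics started from~$Y$, given the landscape, and $\ex$ for expectation over the landscape.

If all patches are initially occupied, the probability that $i\in X_t$ decreases to a limit~$\theta_i$, the equilibrium occupation probability of patch~$i$. By duality, $\theta_i=\bP_i(X_t\ne\emptyset\text{ for all }t)$. The \emph{extinction threshold} is
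\[
   \lambda_c(M) := \inf\{\lambda\colon\ \theta_i>0\text{ for some }i\}.
\]
By ergodicity, it takes the same value for almost every landscape.

\section{Approximation of the threshold}

Let $k_n$ be the $n$-fold convolution of~$k$, and define
\[
   \g=\g_M := \frac1M\sum_{1\le n\le M}k_n(0).
\]
If $\Sigma$ is the covariance matrix of~$k$, the local limit theorem gives
\[
   \g\sim\frac{\log M}{2\pi\sqrt{\det\Sigma}\;M}\quad(d=2);\qquad
   \g\sim\frac1M\sum_{n\ge1}k_n(0)\quad(d\ge3).
\]

\begin{theorem}[Threshold]\label{thm:main}
Suppose that Assumptions A and B hold. Then, as $M\to\infty$,
\[
    \lambda_c(M) = 1+(1-V+o(1))\,\g_M .
\]
\end{theorem}

For example, let $k$ be uniform on the unit disc, and let $\Delta=\pi M$ be the mean number of patches within the colonization radius. Then
\[
   \lambda_c = 1+(1-V+o(1))\,\frac{2\log\Delta}{\Delta}.
\]
For $V=0$, Theorem~\ref{thm:main} agrees with the lattice formula of~\cite{DP}; the term $n=1$ is absent there, because the kernel is normalized without the origin. For the Poisson landscape, the correction vanishes in every dimension $d\ge2$. For $V>1$, the metapopulation persists at colonization rates for which Levins's model predicts extinction.

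The next theorem describes the equilibrium near the threshold. Let $B(r)$ be the ball of radius $r$ about the origin. We write $i\in B(r)$ for $z_i\in B(r)$.

\begin{theorem}[Equilibrium]\label{thm:eq}
Suppose that Assumptions A and B hold. Fix $\beta\in\re$, and let $\lambda=1+(1-V+\beta)\g$. Then, as $M\to\infty$,
\[
   \max_{i\in B(\g^{-1/2})}\ \g^{-1}\bigl|\theta_i-(1-\lambda_c/\lambda)_+\bigr|\ \to\ 0\quad\text{in probability}.
\]
\end{theorem}

Since $(1-\lambda_c/\lambda)_+=(\beta_++o(1))\g$, the \emph{relative} error tends to zero whenever $\beta>0$. Levins's uncorrected formula has this property only when $V=1$.

The deterministic version of \eqref{rates} on a finite set of patches has threshold $1/\rho$, where $\rho$ is the metapopulation capacity \cite{HO00}. This is the largest eigenvalue of the matrix with zero diagonal and off-diagonal entries $k(z_i-z_j)/M$. Our estimates also determine~$\rho$.

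\begin{corollary}[Capacity]\label{cor}
Let $\rho$ be the capacity of the patches in $B(R\g^{-1/2})$, where $R\to\infty$ and $R\le\log M$. Then, with errors $o(\g)$ in probability,
\[
   \rho = 1+V\g-\frac{k(0)}M+o(\g),\qquad
   \lambda_c-\frac1\rho = \frac1M\sum_{2\le n\le M}k_n(0)+o(\g).
\]
\end{corollary}

\section{Discussion}

Both terms in Theorem~\ref{thm:main} count closed chains of colonizations. A colonizer is wasted if its target is occupied by a relative. The lines of descent from the common ancestor then form a loop, and the total weight of such loops is~$\g$. On the other hand, a chain of colonizations is more likely to pass through a cell that contains many patches. If it returns to that cell, it finds on average $V$ patches more than a typical cell contains. These returns are again loops, of total weight~$V\g$. The capacity accounts for the second effect and not for the first. This is why its error in Corollary~\ref{cor} does not depend on~$V$. For Poisson patches, it follows that Levins's model predicts the threshold more accurately than does the deterministic model that uses the location of every patch.

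The theorem has a simple consequence for habitat loss. Suppose that each patch is retained independently with a fixed probability~$h$. Assumption~B still holds, with $M$ replaced by $hM$, and $1-V$ by $h(1-V)$. Since $\g_{hM}\sim\g_M/h$, the correction is unchanged. Hence the critical colonization rate between a pair of patches is multiplied by $h^{-1}(1+o(\g))$, as Levins's model suggests, whatever the value of~$V$.

We have not found the true order of $\lambda_c-1$ when $V=1$. We have also taken the colonization rate to be linear, and the patches to be of equal quality, because the proofs use additivity and the symmetry of the rates. It would be interesting to allow the concave colonization functions and the varying parameters of~\cite{BMP18}, and also the landscapes of~\cite{OC06} that are correlated over distances comparable to the colonization radius.

\section{Appendix: Auxiliary results}\label{sec:aux}

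From now on, $\beta$ is fixed, $\lambda=1+(1-V+\beta)\g$, and $M$ is large. The positive constants $c$ and $C$ may change from line to line. They may depend on $d,k,\nu,\beta$ and on parameters described as fixed, but not on~$M$. All error terms are uniform in the patches, times and functions involved. The position of the origin relative to the cells plays no part. Set
\begin{gather*}
  \Lambda:=\log M\quad(d=2),\qquad \Lambda:=M^{1/100}\quad(d\ge3),\\
  N:=1/\g,\qquad \delta:=\Lambda^{-1/4},\qquad T:=\delta N,\qquad T_1:=\lfloor\Lambda^{-6}N\rfloor,\qquad \ell:=\Lambda^{11}\sqrt N .
\end{gather*}
The natural time scale is~$N$, and we advance in steps of length~$T$. Direct calculation gives
\begin{gather}
  \frac1M\sum_{n\le M}n^{-d/2}\le C\g,\qquad \frac1M\sum_{T_1\le n\le M}n^{-d/2}=o(\g),\label{sum1}\\
  \frac1M\sum_{m,n\le50T}(m+n)^{-d/2}+\frac{NT^{1-d/2}}M\le\frac C\Lambda.\label{sum2}
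\end{gather}
A \emph{test function} is a function $f\colon\re^d\to[0,1]$ with Lipschitz constant at most $C_0/\sqrt N$, for a fixed~$C_0$. We write $g_n^b(x):=n^{-d/2}e^{-b|x|/\sqrt n}$ and $k^\zeta(x):=k(x)e^{\zeta\cdot x}$. For fixed $b$, $|\zeta|\le b/\sqrt n$ and $m\le n$,
\begin{equation}\label{tilt}
   \Bigl(\int k^\zeta\Bigr)^n\le C,\qquad \|(k^\zeta)^{*m}\|_\infty\le Cm^{-d/2}.
\end{equation}
The first bound holds because $\int k^\zeta\le\cosh|\zeta|$. The second is the usual Fourier bound for uniformly bounded densities on the unit ball. In particular, $k_n\le Cg_n^b$.

Let $\mu$ be the measure that gives mass $1/M$ to each patch. For $x,y\in\re^d$, define $Af(x):=\int k(x-z)f(z)\,\mu(dz)$ and
\[
   a_n(x,y):=\int k(x-u_1)k(u_1-u_2)\cdots k(u_{n-1}-y)\,\mu(du_1)\cdots\mu(du_{n-1}).
\]

In Lemmas \ref{lem:mom}--\ref{lem:good}, we suppose that $\nu$ has been conditioned to be at most $\nu_*:=(\log M)^3$. Only Lemma~\ref{lem:good} is used later, and it then holds for the original $\nu$ as well. This is because its conclusions involve at most $M^C$ cells. The conditioning therefore changes their probability, the value of~$V$, and the normalization of $A^n$ for $n\le M$, by $O(e^{-c(\log M)^3})$.

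\begin{lemma}\label{lem:mom}
Let $\ex^*$ denote expectation given the patches in at most two specified cells, and let $\|\cdot\|_p$ be the corresponding norm. Fix~$b$. If $p\ge2$ is even, $n\le M$ and $\eps:=(pn+\nu_*)\g\le c$, then
\[
    \|a_n(x,y)-k_n(x-y)\|_p\le C\eps^{1/2}g_n^b(x-y)\qquad\text{for all }x,y,
\]
where $c$ and $C$ do not depend on~$p$.
\end{lemma}

\begin{proof}
Call the variables that are integrated against $\mu$ \emph{slots}. The expectation of a multiple $\mu$-integral is a sum over the partitions of the slots, with a cumulant measure $\kappa_r$ for each block of size~$r$. Here $\kappa_1$ is Lebesgue measure plus a signed measure $\sigma$ on the specified cells, of total variation at most $C\nu_*/M$. For $r\ge2$, $\kappa_r$ is a sum of contributions from the other cells. Write each of these as the usual alternating sum of products of moment measures, and remove the signs. This gives a symmetric measure $\bar\kappa_r\ge|\kappa_r|$ whose marginals are uniform on each cell. Its mass per cell is $M^{-r}$ times the $r$-th derivative of $-\log(2-\ex e^{s\nu})$ at $s=0$. Hence its marginals have density at most $(r-1)!\,(C/M)^{r-1}$.

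A \emph{term} consists of a partition, together with a choice of the singletons that carry~$\sigma$. A slot is \emph{special} if it carries $\sigma$ or lies in a block of size at least~$2$.

We first consider $w$ walks, each with a fixed root, a free end, at most $n$ slots, and step weights as in~\eqref{tilt}. Order the slots walk by walk, starting from the roots. Call a slot \emph{pinned} if it carries $\sigma$ or is not the first in its block. We claim that the absolute values of the terms with exactly $j$ pinned slots sum to at most
\begin{equation}\label{walks}
    C^w\{C(wn+\nu_*)\g\}^j .
\end{equation}
The sum may be taken with the lengths of the walks fixed. It may also be taken over all lengths, provided that each non-empty walk ends at a special slot.

To prove this, replace $\kappa_r$ by $\bar\kappa_r$ for $r\ge2$, and $\sigma$ by $|\sigma|$. Give each pinned slot in a block a \emph{parent}, chosen from the earlier members of the block. The $(r-1)!$ ways of doing so absorb the factorial above. Each slot that is not pinned is now integrated against Lebesgue measure. Each pinned slot carries a factor $C/M$, or $C\nu_*/M$ in the case of~$\sigma$, and is integrated against a probability measure that depends only on the earlier members of its block.

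The \emph{anchor} of a pinned slot $v$ is the latest of the following: the root of its walk, the preceding pinned slot on that walk, and its parent if this is on the same walk. Let $m(v)\ge1$ be the number of steps from the anchor to~$v$. The slots strictly between the two are not pinned. Nor do they belong to the block of~$v$, since such a slot would be the only earlier member of the block, and hence the parent. Now integrate from the last slot to the first. By \eqref{tilt}, integrating $v$ together with the slots between it and its anchor gives at most $Cm(v)^{-d/2}$. The remaining slots give at most $C^w$ in all. A term with its parents is determined by the numbers of pinned slots on the walks (at most $2^{j+w}$ choices) and, for each pinned slot, by $m(v)$ and by either its parent (at most $wn$ choices) or the label~$\sigma$. Summing with the help of \eqref{sum1} proves~\eqref{walks}.

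Now $\ex^*\{a_n(x,y)-k_n(x-y)\}^p$ is, by inclusion and exclusion, the sum of those terms for $p$ walks from $x$ to $y$ in which every walk has a special slot. If $j$ slots are pinned, then between $p$ and $2j$ slots are special, so that $j\ge p/2$. Tilt the steps by the vector $\zeta$ of length $b/\sqrt n$ in the direction of $y-x$. This extracts a factor $e^{-b|x-y|/\sqrt n}$ from each walk. A walk with $s$ special slots has a stretch of at least $n/(s+1)$ steps between consecutive special slots or endpoints. Integrating the interior of the first longest stretch gives at most $C^{s+1}n^{-d/2}$. What remains are $2p$ walks, rooted at $x$ or~$y$, each empty or ending at a special slot, and these determine the original term. By \eqref{walks}, the sum is at most $\{Cg^b_n(x-y)\}^p\sum_{j\ge p/2}(C\eps)^j$.
\end{proof}

The next lemma identifies the gain due to the landscape.

\begin{lemma}\label{lem:gain}
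Let $p:=2\lceil(\log\Lambda)^2\rceil$, let $T_1\le n\le50T$, and let $f$ be a test function. Conditional on the patches in any one cell,
\[
    \|A^nf(x)-k_n*f(x)-Vn\g f(x)\|_p=o(\delta).
\]
\end{lemma}

\begin{proof}
Write $F:=A^nf(x)$, and expand $\ex^*F$ as above, with $w=1$. The term with no pinned slot is $k_n*f(x)$. Those with two or more contribute $O(\delta^2)$, by~\eqref{walks}. Those whose only pinned slot carries $\sigma$ contribute $O(\nu_*\g)$. The rest give
\[
    \sum_{\substack{s,m\ge1\\ s+m\le n}}\int k_s(x-u)\,k_m(u-v)\,(k_{n-s-m}*f)(v)\,\kappa_2(du,dv),
\]
where $k_0*f:=f$. Replacing the factor involving $f$ by $f(x)$ costs $O(\delta^{3/2})$, because $f$ is a test function. The points $u$ and $v$ lie in the same cell, so that $k_m(u-v)=k_m(0)+o(m^{-d/2})$, uniformly in~$m$. This follows from continuity for bounded~$m$, and from the local limit theorem for large~$m$. Outside the specified cell, the first marginal of $\kappa_2$ is $(V/M)\,du$. By \eqref{sum1} and \eqref{sum2}, the sum is therefore
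\[
    \frac VMf(x)\sum_{m<n}(n-m)k_m(0)+o(\delta)=Vn\g f(x)+o(\delta).
\]

It remains to bound $F-\ex^*F$. Let $F_\square$ be the value of $F$ when another cell~$\square$, with centre~$x_\square$, is emptied. Then
\[
    0\le F-F_\square\le\frac1M\sum_{z_j\in\square}\ \sum_{m=1}^na_m(x,z_j)\,A^{n-m}1(z_j),
\]
and $A^{m}1(z)=\int a_{m+1}(z,y)\,dy$. Condition on the patches in $\square$ as well, and use Lemma~\ref{lem:mom} with exponent~$2p$. Since $\|\nu\|_p\le Cp$, this gives $\|F-F_\square\|_p\le CpM^{-1}\sum_{m\le n}g^1_m(x-x_\square)$. Reveal the cells one at a time. The martingale difference $D_\square$ has $\|D_\square\|_p\le2\|F-F_\square\|_p$. Burkholder's inequality \cite{Burk}, in the form $\|\sum D_\square\|_p^2\le p^2\sum\|D_\square\|_p^2$, and \eqref{sum2} now give
\[
   \|F-\ex^*F\|_p^2\le\frac{Cp^4}M\sum_{m,m'\le n}(m+m')^{-d/2}\le\frac{Cp^4}\Lambda=o(\delta^2).\qedhere
\]
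\end{proof}

We now make these estimates uniform over patches. Call a ball \emph{tame} if each unit lattice cube that meets it has $\mu$-mass in $[1/2,2]$, and if, for all patches $i$ in the ball, all patches~$j$ and all $n\le50T_1+1$,
\begin{equation}\label{tame}
\begin{gathered}
   |a_n(z_i,z_j)-k_n(z_i-z_j)|\le\Lambda^{-1}g^2_n(z_i-z_j),\\
   \int|a_n(z_i,y)-k_n(z_i-y)|\,dy\le\Lambda^{-1}.
\end{gathered}
\end{equation}
Since $A^n(k*f)(x)=\int a_{n+1}(x,y)f(y)\,dy$ and $|k*f-f|\le C/\sqrt N$, it follows that, in a tame ball and for every test function~$f$,
\begin{equation}\label{short}
    A^nf(z_i)=k_n*f(z_i)+O(1/\Lambda),\qquad n\le50T_1 .
\end{equation}

\begin{lemma}\label{lem:good}
{\rm(i)} For fixed~$a$, a given ball of radius at most $M^a$ is tame with probability at least $1-e^{-(\log M)^2}$.

{\rm(ii)} Let $\FF$ be a given family of at most $\Lambda$ test functions, including the constant~$1$. With probability at least $1-e^{-(\log\Lambda)^2}$, the ball $B(M^2)$ is tame and, for all $i,j\in B(3\ell)$, $n\le50T$ and $f\in\FF$,
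\begin{equation}\label{good}
   a_n(z_i,z_j)\le Cg^1_n(z_i-z_j),\qquad A^nf(z_i)=k_n*f(z_i)+Vn\g f(z_i)+o(\delta).
\end{equation}
\end{lemma}

\begin{proof}
For (i), condition on the cells of $i$ and~$j$, and take $p=2\lceil(\log M)^2\rceil$ in Lemma~\ref{lem:mom}, so that $\eps\le C\Lambda^{-4}$. By the inequalities of Minkowski and Markov, each bound in \eqref{tame} fails with probability at most $(C/\Lambda)^p$. Only $M^C$ of these bounds are non-trivial. The masses of the cubes are controlled by Chernoff's bound.

For (ii), tameness covers $n\le50T_1$. For larger~$n$, take $p$ as in Lemma~\ref{lem:gain}. Suppose that $T_1\le m\le2T_1$, $i\in B(3\ell)$ and $\Phi\ge0$. With integrals taken over $B(M^2)$, H\"older's inequality gives
\begin{equation}\label{holder}
   \int g^1_m(z_i-u)\Phi(u)\,\mu(du)\le C\Bigl(T_1^{-d/2}\int e^{-|u|/\ell}\,\Phi(u)^p\,\mu(du)\Bigr)^{1/p}.
\end{equation}
The right hand side does not depend on~$i$. Write $n=m+n_0$, with $n_0$ a multiple of~$T_1$. Set $\phi:=k_{n_0}*f+Vn_0\g f$ and $\Phi:=|A^{n_0}f-\phi|$. By Lemma~\ref{lem:gain}, applied conditionally on the cell of~$u$, the last integral in \eqref{holder} has mean at most $C\ell^d\{o(\delta)\}^p$. Also $(\ell^2/T_1)^{1/p}\to1$. Hence, except on an event of probability~$e^{-p}$, tameness implies that $A^m\Phi(z_i)=o(\delta)$ for all such $i$ and~$m$. Applying \eqref{short} to $\phi/2$ gives the second part of~\eqref{good}.

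For the first part, write $n=m+n_0+T_1$ in the same way, and set $W(u,v):=a_{n_0}(u,v)/g^1_{n_0}(u-v)$. By \eqref{tame},
\[
   a_n(z_i,z_j)\le Cg^1_n(z_i-z_j)\iint g^1_m(z_i-u)\,W(u,v)\,g^1_{T_1}(v-z_j)\,\mu(du)\,\mu(dv).
\]
By Lemma~\ref{lem:mom}, $\|W(u,v)\|_p\le C$, conditionally on the cells of $u$ and~$v$. Using \eqref{holder} in both variables bounds the double integral by~$C$, except on an event of probability~$e^{-p}$. There are at most $\Lambda^8$ exceptional events in all, indexed by $n_0$ and~$f$.
\end{proof}

We call the event in Lemma~\ref{lem:good}(ii) the \emph{good event}, and we work on it for the rest of this section. Let $\DD$ be the set of patches in $B(2\ell)$, and define the symmetric matrices
\[
   K:=\bigl(\lambda k(z_i-z_j)/M\bigr)_{i,j\in\DD},\qquad P_t:=e^{t(K-I)}.
\]
Note that $K$ includes its diagonal. Let $Z_t$ be the branching random walk on $\DD$ in which a particle at $i$ dies at rate~$1$ and gives birth at $j$ at rate $K(i,j)$. Its mean matrix is~$P_t$. It can be coupled to dominate the process $X_t$ restricted to any subset of~$\DD$, where sets are identified with indicator vectors. Let $Q_tf:=e^{-\lambda t}\sum_{n\ge0}(\lambda t)^nk_n*f/n!$ be the semigroup of the random walk in~$\re^d$.

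\begin{lemma}\label{lem:lin}
There is a constant $c_1>0$ such that the following hold.
\begin{itemize}
\item[(a)] For $t\le2T$ and $r=1,2,3$, both $K^rP_t(i,j)$ and $P_t(i,j)-e^{-t}\mathbb I(i=j)$ are at most $CM^{-1}g^{c_1}_{1+t}(z_i-z_j)$.
\item[(b)] For $t\le T$ and $f\in\FF$, we have $P_tf(i)\le\{1+(1+\beta)\g t\}Q_tf(z_i)+o(\delta)$. For $i\in B(3\ell/2)$, this holds with equality.
\item[(c)] $\sum_{1\le n\le50T}\max_{i\in B(3\ell/2)}|K^n(i,i)-k_n(0)/M|=o(\g)$.
\item[(d)] Start $Z$ from $i\in B(\ell)$. The mean number of particles in $Z_T$ whose line of descent has gone further than $\sqrt N$ from $z_i$ is $o(\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $P_t=e^{-t}\sum_nt^nK^n/n!$. By \eqref{short}, the row sums of $K$ are at most~$2$. For $n>50T-3$ and $t\le2T$ we have $(2t)^n/n!\le e^{-n}$, so that these terms are negligible. For the other terms, $\lambda^n=1+O(\delta)$, and \eqref{good} applies. Part (a) follows from the tail bounds for the Poisson distribution, since $K^n(i,j)=0$ for $|z_i-z_j|>n$.

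Walks of at most $50T$ steps that start in $B(3\ell/2)$ and leave $\DD$ have total weight at most $M^Ce^{-c\Lambda^{11}}$, as is seen by splitting them at the first exit and using~\eqref{good}. Part (b) now follows from \eqref{good}, because $\lambda-1+V\g=(1+\beta)\g$ and $Q_tf-f=O(\delta^{1/2})$. Part (c) follows from \eqref{tame} for $n\le T_1$, and from \eqref{good} and \eqref{sum1} for larger~$n$.

For (d), let $\pi$ be the mean number of particles born before time $T$ that are the first in their line to be further than $\sqrt N$ from~$z_i$. By (a) and (b), each has on average at most $C$ descendants at time~$T$, and at least $1/2$ within distance $\sqrt N/2$ of itself. Hence $\pi/2\le\sum_{|z_j-z_i|>\sqrt N/2}P_T(i,j)\le Ce^{-c/\sqrt\delta}$.
\end{proof}

Splitting at the birth that separates two lines of descent gives
\begin{multline}\label{pair}
  \bE_i\{Z_t(u)Z_t(v)\}=\mathbb I(u=v)P_t(i,u)\\
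   +\int_0^t\sum_jP_{t-s}(i,j)\{P_s(j,u)\,KP_s(j,v)+KP_s(j,u)\,P_s(j,v)\}\,ds .
\end{multline}
We use this to find the loss due to occupied patches.

\begin{lemma}\label{lem:step}
Let $X$ be restricted to~$\DD$. For all $i\in B(\ell)$ and $f\in\FF$,
\[
    \bE_i\ip{X_T}f=(1+\beta\delta)\,Q_Tf(z_i)+o(\delta).
\]
\end{lemma}

\begin{proof}
For a polynomial~$F$, let $F_t(Z):=\bE_ZF(Z_t)$, and let $\nabla_lF$ be the increment of $F$ when a particle is added at~$l$. The generators of $Z$ and $X$ differ only in births on occupied patches. Hence
\begin{equation}\label{duh}
   \bE_iF(Z_t)-\bE_iF(X_t)=\int_0^t\bE_i\sum_lX_s(l)\,KX_s(l)\,\nabla_lF_{t-s}(X_s)\,ds .
\end{equation}

We first find the rate of such births for~$Z$. Let $H=K^rP_u$, with $r\in\{1,2\}$ and $u+2t\le2T$. By \eqref{pair}, Lemma~\ref{lem:lin}(a) and \eqref{sum1}, for every $i\in\DD$,
\begin{equation}\label{quad}
  \bE_i\ip{Z_t}{HZ_t}=\sum_jP_t(i,j)H(j,j)+2\int_0^t\sum_jP_{t-s}(i,j)\,KHP_{2s}(j,j)\,ds\le C\g .
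\end{equation}
Take $H=K$, and expand $K^2P_{2s}$ in powers of~$K$. The coefficient of $K^{n+2}$, integrated against $2\,ds$, is at most~$1$, and tends to $1$ uniformly for $n\le T_1\le t$. Thus Lemma~\ref{lem:lin}(a)--(c) and \eqref{sum1} give
\begin{equation}\label{rate}
   \bE_i\ip{Z_t}{KZ_t}=(1+o(1))\g,\qquad T_1\le t\le T,\quad i\in B(\ell).
\end{equation}
Bounding one factor in each product in \eqref{pair} by Lemma~\ref{lem:lin}(a) also gives
\begin{equation}\label{where}
   \bE_i\{Z_t(l)\,KZ_t(l)\}\le C\g\,(P_t+KP_t)(i,l),\qquad t\le T.
\end{equation}

Next, we show that the rate is almost the same for~$X$. Let $F(Z):=\ip Z{KZ}$. By the branching property and \eqref{quad}, $\nabla_lF_t(Z)\le C\g+2KP_{2t}Z(l)$ for $t\le T$. The covariance of $|Z_t|$ and $F(Z_t)$ is the mean covariation of the martingales $\ip{Z_s}{P_{t-s}1}$ and $F_{t-s}(Z_s)$. The first of these has bounded jumps. By \eqref{quad}, the covariance is therefore at most
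\[
   C\int_0^t\bE_i\bigl\{\g|Z_s|+\ip{Z_s}{(K+K^2)P_{2(t-s)}Z_s}\bigr\}\,ds\le CT\g .
\]
So $\bE_i\{|Z_t|F(Z_t)\}\le C\delta$. Since $KP_{2t}Z(l)\le CM^{-1}(1+t)^{-d/2}|Z|$, it follows from \eqref{duh} that
\begin{equation}\label{diff}
   0\le\bE_iF(Z_t)-\bE_iF(X_t)\le CT\g^2+\frac{C\delta}M\int_0^t(1+s)^{-d/2}\,ds\le C\delta\g .
\end{equation}

Finally, apply \eqref{duh} to the linear function $\ip Zf$. Using $X\le Z$ and \eqref{diff}, we obtain
\[
   P_Tf(i)-\bE_i\ip{X_T}f=\int_0^T\sum_l\bE_i\{Z_s(l)\,KZ_s(l)\}\,P_{T-s}f(l)\,ds+O(\delta^2).
\]
For $|z_l-z_i|\le\delta^{1/4}\sqrt N$, we have $P_{T-s}f(l)=f(z_i)+o(1)$. By \eqref{where}, the other $l$ contribute $o(\delta)$. By \eqref{rate}, the right hand side is thus $\delta f(z_i)+o(\delta)$, and Lemma~\ref{lem:lin}(b) completes the proof.
\end{proof}

\section{Appendix: Proof of the upper bound}

In this section $\beta>0$, and we show that $\lambda_c\le\lambda$ for large~$M$. Interference between the descendants of different patches is measured by the \emph{energy}
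\[
   \EE(Y):=\sum_{i\ne j\in Y}\Psi(z_i-z_j),\qquad \Psi:=\frac1M\int_0^{2T}g^{c_1}_{1+u}\,du .
\]

\begin{lemma}\label{lem:energy}
On the good event, let $X$ be restricted to a subset of~$\DD$. Then, for $0\le f\le1$,
\begin{equation}\label{overlap}
   \sum_{i\in Y}\bE_i\ip{X_T}f-\bE_Y\ip{X_T}f\le C\EE(Y).
\end{equation}
For fixed $\tau$, and $t\le\tau N$, we have $\bE_Y|X_t|\le C|Y|$. If also $t\ge T$ and $|Y|=O(N)$, then $\bE_Y\EE(X_t)=O(|Y|/\Lambda)$.
\end{lemma}

\begin{proof}
By additivity, the left hand side of \eqref{overlap} is at most the sum, over $u\ne v\in Y$ and over~$j$, of the probability that $j$ is reached at time $T$ from both $u$ and~$v$. By duality, this probability is $\bP_j(u,v\in X_T)$. By \eqref{pair}, its sum over $j$ is at most $C\int_0^TKP_{2s}(u,v)\,ds\le C\Psi(z_u-z_v)$.

Since $P_T1\le1+C\delta$, we have $P_t1\le C$ for $t\le\tau N$. In this range, Lemma~\ref{lem:lin}(a) then gives $KP_t(i,j)\le CM^{-1}(1+t\wedge T)^{-d/2}$, and the same bound for $P_t(i,j)$ if $t\ge T$. We bound $\EE(X_t)$ by the corresponding sum over pairs of particles in~$Z_t$. Pairs with different initial ancestors contribute at most $C|Y|^2T^{1-d/2}/M$ to its mean. By \eqref{pair}, the others contribute at most
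\[
   C|Y|\int_0^{\tau N}\max_{j,u}\sum_vKP_s(j,v)\Psi(z_u-z_v)\,ds
   \le\frac{C|Y|}M\int_0^{\tau N}\!\!\int_0^{2T}\frac{du\,ds}{\{1+u\vee(s\wedge T)\}^{d/2}}.
\]
Both contributions are $O(|Y|/\Lambda)$, by~\eqref{sum2}.
\end{proof}

For $v\in\mathbb Z^d$, define the box $B_v:=\sqrt N(v+[0,1)^d)$. An \emph{$m$-seed} in $B_v$ is a set of $\lceil mN\rceil$ patches of $B_v$ with energy at most $N\Lambda^{-1/2}$. On the good event, $B_0$ contains an $m$-seed for any fixed~$m$, because a uniformly chosen set of that size has mean energy $O(N^{2-d/2}T/M)=O(N/\Lambda)$. Let $e_1$ and $e_2$ be the first two coordinate vectors.

\begin{lemma}\label{lem:block}
There are constants $\tau$, $R$ and $C$ such that, for each fixed $m\ge1$, the landscape has the following property with probability tending to~$1$. From every $m$-seed in~$B_0$, the process restricted to $B(R\sqrt N)$ contains $m$-seeds in both $B_{e_1}$ and $B_{e_2}$ at time $t_*:=\lceil\tau/\delta\rceil T$, with probability at least $1-C/m$.
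\end{lemma}

\begin{proof}
It is enough to consider~$B_{e_1}$. Let $f$ be a test function supported in $B_{e_1}$, obtained by rescaling a fixed non-zero smooth function. By the central limit theorem, there is a $c_0>0$ such that, for each $\tau\ge1$ and all large~$M$, we have $Q_{t_*}f\ge2h$ on~$B_0$, where $h:=c_0\tau^{-d/2}$. Fix $\tau$ so that $e^{\beta\tau}h\ge4$, and put the functions
\[
    f_n:=(Q_{t_*-nT}f-h)_+,\qquad 0\le n\le t_*/T,
\]
in~$\FF$. Then $f_0\ge h$ on~$B_0$, and $Q_Tf_{n+1}\ge f_n$ by Jensen's inequality. By Chebyshev's inequality, we can fix $R$ so that every $f_n$ vanishes outside $B((R-1)\sqrt N)$. On the good event, Lemmas \ref{lem:step} and \ref{lem:lin}(d) show that the restricted process satisfies
\[
    \bE_i\ip{X_T}{f_{n+1}}\ge(1+\beta\delta)f_n(z_i)-o(\delta),\qquad i\in B(R\sqrt N).
\]

Let $Y$ be an $m$-seed in~$B_0$, and let $u_n:=\bE_Y\ip{X_{nT}}{f_n}$. By Lemma~\ref{lem:energy},
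\[
    u_{n+1}\ge(1+\beta\delta)u_n-o(\delta)|Y|-C\,\bE_Y\EE(X_{nT}).
\]
The last term is $o(|Y|)$ for $n=0$, and $o(\delta|Y|)$ for $n\ge1$. Since $u_0\ge h|Y|$, it follows that $\bE_Y\ip{X_{t_*}}f\ge3|Y|$.

By additivity, the martingale of conditional expectations of $\ip{X_{t_*}}f$ has jumps bounded by $\max_{j,\,s\le t_*}\bE_j|X_s|\le C$. The mean number of jumps is at most $C|Y|N$. Hence $\ip{X_{t_*}}f$ has variance at most $C|Y|N$, with $C$ not depending on~$m$. So, with probability at least $1-C/m$, at least $|Y|$ patches of $B_{e_1}$ are occupied at time~$t_*$. By Lemma~\ref{lem:energy} and Markov's inequality, $\EE(X_{t_*})\le N\Lambda^{-1/2}$ with probability $1-o(1)$. On both events, any $|Y|$ of these patches form an $m$-seed.
\end{proof}

We now compare with oriented site percolation on $\mathbb Z_+e_1+\mathbb Z_+e_2$. We use the theorem of \cite{LSS}: a $\{0,1\}$-valued field with a fixed range of dependence, whose marginals are close enough to~$1$, dominates an independent field of density as close to $1$ as we please.

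Call $v$ \emph{favourable} if the property in Lemma~\ref{lem:block} holds with the origin moved to $\sqrt Nv$. The favourable sites form a field with a fixed range of dependence and marginals $1-o(1)$. Start from an $m$-seed in~$B_0$. At time $nt_*$, apply Lemma~\ref{lem:block} to one occupied seed at each favourable site of generation $n$ that has one. Given the landscape and the past, the successes again have a fixed range of dependence. So the sites that receive a seed dominate the cluster of the origin among the sites that are both favourable and open. Here, sites are open independently of each other and of the landscape, with a probability $p_m$ that tends to $1$ as $m\to\infty$.

Let $\psi(p)$ be the percolation probability at density~$p$. By the contour bound \cite{Durrett}, $\psi$ is continuous near~$1$, and $\psi(1)=1$. Given the landscape, the probability that the above cluster is infinite is at most $\psi(p_m)$. Its mean is at least $\psi(p_m-o(1))$, by \cite{LSS} applied to the favourable sites. It therefore tends to $\psi(p_m)$ in probability. We have proved the following.

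\begin{lemma}\label{lem:seed}
For each $\eps>0$ there is an $m$ such that, for any given box, the landscape has the following property with probability tending to~$1$: the process started from any $m$-seed in the box survives for ever with probability at least $1-\eps$.
\end{lemma}

Seeds exist on the good event. By additivity, some $\theta_i$ is then positive. Since $\lambda_c$ is not random, $\lambda_c\le1+(1-V+\beta)\g$ for all large~$M$.

\section{Appendix: Proof of the lower bound}

In this section $\beta<0$, and we show that every $\theta_i$ vanishes for large~$M$. We need to empty the regions in which the good event fails. In the plane, it is too costly to remove their populations one by one, and we raise the extinction rate slightly instead.

\begin{lemma}\label{lem:clear}
Let $D$ be a set of patches whose $M$-neighbourhood lies in a tame ball of radius at most $M^C$. Then the process restricted to $D$ satisfies
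\[
    \bP_D(X_{M^2}=\emptyset)\ge\tfrac14\exp\{-C|D|\,T_1^{-2}\log M\}.
\]
\end{lemma}

\begin{proof}
In this proof, define $K$ on the patches of the tame ball, and let $K_D$ be its restriction to~$D$. Set $w_t:=e^{t(K-I)}1$. By \eqref{short}, both $w_t$ and $Kw_t$ lie in $[1/2,2]$ on~$D$, for $t\le T_1$.

Let $\bP'$ be the law of the process with extinction rate $1+\eta$, where $\eta:=2/T_1$. By duality, $\bP'_D(i\in X_t)$ is at most the probability $y_t(i)$ that the corresponding branching random walk, started from~$i$, is alive at time~$t$. This solves
\[
     \dot y=(1-y)K_Dy-(1+\eta)y,\qquad y_0=1 .
\]
For $t\le T_1$, the function $v_t:=2w_t/(2+t)$ has $Kv_t\ge1/(2+t)$ on~$D$, and so satisfies $\dot v\ge(1-v)Kv-v$ there. Comparison with $v\wedge1$ gives $y_t\le4/(2+t)$. For later times, we use $\dot y\le(K_D-I-\eta I)y$ and $e^{s(K_D-I)}1\le2^{1+s/T_1}$ to get $y_{T_1+s}\le CT_1^{-1}e^{-s/T_1}$. Hence $\int_0^\infty y_t\,dt\le C\log M$, and the event $E:=\{X_{M^2}=\emptyset\}$ has $\bP'_D(E)\ge1/2$.

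The relative entropy of the law of $(X_t,\ t\le M^2)$ under $\bP_D'$, with respect to its law under $\bP_D$, is
\[
   H=\{(1+\eta)\log(1+\eta)-\eta\}\int_0^{M^2}\bE'_D|X_t|\,dt\le C\eta^2|D|\log M .
\]
The result follows from the entropy inequality $\bP'_D(E)\log\{1/\bP_D(E)\}\le H+\log2$.
\end{proof}

Let $D(x,R)$ be the set of patches within distance $R\sqrt N$ of~$x$. Call $(x,R)$ \emph{sealed} if, for every $i\in D(x,R)$, the process started from $i$ and restricted to $D(x,3R)$ sends on average at most $e^{-\sqrt R}$ arrows out of $D(x,3R)$, over all time. This depends only on the patches within distance $3R\sqrt N+1$ of~$x$. Set
\[
   a:=7d,\quad \alpha:=a+2,\quad J:=2\alpha,\quad b:=2d\alpha,\qquad R_0:=\Lambda^{10},\quad R_{h+1}:=R_h^\alpha .
\]
We prove by induction that, if $M$ is large enough, then for all $h\ge0$ and all~$x$,
\begin{equation}\label{ind}
     \mathbb P\{(x,R_h)\text{ is not sealed}\}\le R_h^{-b}.
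\end{equation}

{\bf L1.} Let $h=0$, and take $x$ as the origin. The good event fails with probability at most $R_0^{-b}$, and $3R_0\sqrt N\le\ell$. On the good event, Lemma~\ref{lem:step} shows that the matrix $U(i,j):=\bP_i(j\in X_T)$ of the restricted process has row sums at most $1-|\beta|\delta/2$. Take $\zeta:=c\delta/\sqrt T$, with $c$ small. By Lemma~\ref{lem:lin}(a),
\[
    \sum_jU(i,j)e^{\zeta|z_i-z_j|}\le1-|\beta|\delta/2+C\zeta\sqrt T\le1-|\beta|\delta/4 .
\]
By additivity, $\bP_i(j\in X_{nT+s})\le U^nP_s(i,j)$. The mean number of outgoing arrows is thus at most $C(T/\delta)e^{-\zeta R_0\sqrt N}=CNe^{-c\sqrt\delta R_0}\le e^{-\sqrt{R_0}}$. So $(x,R_0)$ is sealed.

{\bf L2.} Suppose that \eqref{ind} holds for $R=R_h$. Write $R':=R^\alpha$ and $\GG:=D(x,3R')$. Choose a grid of at most $R^{d\alpha}$ points $x'$ such that the balls of radius $R\sqrt N$ about them cover the ball of radius $4R'\sqrt N$ about~$x$. We claim that, with probability at least $1-(R')^{-b}$, the following all hold.
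\begin{itemize}
\item[(i)] There are no $J+1$ grid points, at mutual distances greater than $8R\sqrt N$, for which $(x',R)$ is not sealed.
\item[(ii)] Each set $D(x',10R)$ has at most $n_R:=CR^dMN^{d/2}$ patches.
\item[(iii)] Every $D\subset D(x,4R')$ with $|D|\le Jn_R$ has $\bP_D(X_{M^2}=\emptyset)\ge e^{-R^a}$, for the process restricted to~$D$.
\end{itemize}
By independence, (i) fails with probability at most $R^{(d\alpha-b)(J+1)}=(R')^{-b}R^{-d\alpha}$. By Chernoff's bound, (ii) fails with probability at most $R^{d\alpha}e^{-R}$.

If $R\le M$, then (iii) follows from Lemmas \ref{lem:good}(i) and~\ref{lem:clear}, except on an event of probability $e^{-(\log M)^2}$. Indeed, the exponent in Lemma~\ref{lem:clear} is at most $CR^2\Lambda^{14}$ if $d=2$, and at most $CR^dM^{d/2}\le CR^{6d}$ if $d\ge3$. If $R>M$, we require instead that, during one unit of time, every patch of $D$ has an extinction mark and there is no arrow within~$D$. This has probability at least $e^{-C|D|^2}\ge e^{-R^a}$. The claim follows.

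It remains to show that (i)--(iii) imply that $(x,R')$ is sealed. Take a maximal set of unsealed grid points at mutual distances greater than $8R\sqrt N$. Let $\KK$ be the part of $\GG$ covered by the corresponding sets $D(x',10R)$, of which there are at most~$J$. Each $j\in\GG\setminus\KK$ lies in $D(x',R)$ for some sealed grid point~$x'$, and we put $D_j:=D(x',3R)$. We shall use that $(MR)^Ce^{-\sqrt R}\to0$ as $M\to\infty$, uniformly in $R\ge R_0$.

{\bf L3.} We bound the lifetime of the process restricted to~$\GG$. Let $E_1$ be the event that no path within $\KK$ lasts from time $0$ to time~$M^2$. By (iii), it has probability at least~$e^{-R^a}$.

Consider the points $(j,s)$ with $j\in\GG\setminus\KK$, for which either $s=0$ or an arrow from $\GG$ arrives at $j$ at time $s\le M^2$. By (ii), their mean number is at most $(MR)^C$. Let $E_2$ be the event that no path from such a point either leaves $D_j$ or remains in $D_j$ for a time $M^2e^{2R^a}$. For each point, the first possibility has probability at most $e^{-\sqrt R}$, by sealing. So has the second, by repeated use of~(iii). Hence $E_2$ has probability at least~$1/2$.

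Both events are preserved when arrows are removed or marks are added. By Harris's inequality, $E_1\cap E_2$ has probability at least $e^{-R^a}/2$. On this event, no path within $\GG$ lasts from time $0$ to time $M^2(1+e^{2R^a})$. Repeating the trial bounds the mean lifetime by $4M^2e^{3R^a}$. So, from any initial state, the restricted process emits on average at most $e^{4R^a}$ arrows in all.

{\bf L4.} Divide the region $R'\sqrt N<|z-x|\le3R'\sqrt N$ into $2J+1$ concentric shells of equal width. Each of the balls that make up $\KK$ meets at most two shells, so that one shell avoids~$\KK$. Let $j$ be a patch within distance $1$ of the middle sphere of that shell. A path from $j$ to the outside of $\GG$ must leave~$D_j$, arriving at a patch $j'$ within distance $5R\sqrt N$ of~$j$. It must then leave $D_{j'}$, and so on, at least $cR^{\alpha-1}$ times before it leaves the shell. Sum over the successive exit arrows, using the independence of the graphical construction before and after each of them. This shows that such a path exists with probability at most $\exp(-cR^{\alpha-1/2})$.

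Any path from $D(x,R')$ out of $\GG$ includes an arrow into such a patch~$j$. By {\bf L3}, the probability that any arrow is sent out of $\GG$ is therefore at most $\exp(4R^a-cR^{\alpha-1/2})$. After the first such arrow, the mean number of further ones is at most~$e^{4R^a}$. The mean total is thus at most $\exp(9R^a-cR^{\alpha-1/2})\le e^{-\sqrt{R'}}$, which proves~\eqref{ind}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta<0$. By \eqref{ind} and the Borel--Cantelli lemma, $(0,R_h)$ is almost surely sealed for all large~$h$. The process started from any patch then almost surely remains within some finite set of patches, and so dies out. Hence $\lambda_c\ge1+(1-V+\beta)\g$ for all large~$M$. The preceding section gives the opposite inequality for every $\beta>0$.
\end{proof}

\section{Appendix: Proofs for the equilibrium and the capacity}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
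By Theorem~\ref{thm:main} and monotonicity in~$\lambda$, it is enough to take $\beta>0$, and to show that $\theta_i=(\beta+o(1))\g$ for $i\in B(\sqrt N)$. We work on the good event. By Lemma~\ref{lem:lin}(a), $\sum_lP_t(j,l)e^{c|z_j-z_l|/\sqrt T}\le C$ for $t\le T$. So the process started from $i$ leaves $B(\ell)$ by time $\lceil\Lambda^2\rceil T$ with probability at most $M^CC^{\Lambda^2}e^{-c\Lambda^{11}}=o(\g)$. We disregard this event.

Let $j\in B(\ell)$, and restrict $X$ to~$\DD$. By \eqref{pair} and Lemma~\ref{lem:lin}, $\bE_j|Z_T|^2=(2+o(1))T$. The same decomposition for triples gives $\bE_j|Z_T|^3\le CT^2$. Also $\bE_j(|Z_T|-|X_T|)=O(\delta)$, so that
\[
   \bE_j(|Z_T|^2-|X_T|^2)\le2\bigl\{\bE_j|Z_T|^3\;\bE_j(|Z_T|-|X_T|)\bigr\}^{1/2}=o(T).
\]
Together with Lemma~\ref{lem:step}, this shows that, uniformly for bounded $w>0$,
\begin{equation}\label{lap}
    \bE_j\{1-e^{-w\g|X_T|}\}=w\g\{1+(\beta-w)\delta+o(\delta)\}.
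\end{equation}

{\bf E1.} Let $\phi_j(y):=\bE_j\{1-(1-y)^{|X_T|}\}$, and let $y_*:=1-e^{-(\beta+\eps)\g}$, for fixed $\eps>0$. The function $\phi_j$ is increasing and concave, with $\phi_j(0)=0$. By \eqref{lap}, it follows that $\phi_j(y)\le(1-\eps\delta/2)(y\vee y_*)$ for all $y\in[0,1]$.

Select each patch independently with probability~$y_0$. Let $y_n$ be the maximum, over $j\in B(\ell)$, of the probability that the process from~$j$, restricted to $B(\ell)$, contains a selected patch at time~$nT$. The Markov property and Harris's inequality give $y_{n+1}\le\max_j\phi_j(y_n)$. Taking $y_0=1$ and $n=\lceil\Lambda^2\rceil$, we get $y_n\le y_*$, and hence $\theta_i\le(\beta+\eps+o(1))\g$. Taking instead $\eps=1$ and $y_0=y_*$, we get
\begin{equation}\label{apriori}
    \bE_i\{1-e^{-\g|X_{nT}|}\}\le(\beta+2)\g,\qquad n\le\Lambda^2.
\end{equation}

{\bf E2.} Fix $0<\eps<\min(1,\beta/4)$, and set $w_n:=(\beta-\eps)(1-\eps\delta/2)^n$. By \eqref{lap}, $\bE_je^{-w_{n+1}\g|X_T|}\le e^{-w_n\g}$. The process started from a set $Y\subset B(\ell)$ is dominated by the sum of independent processes started from the members of~$Y$. To construct the coupling, let each population use the marks and arrows that belong to its initial ancestor. By \eqref{overlap}, the mean difference in size at time $T$ is at most $C\EE(Y)$. Hence
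\[
    \bE_Ye^{-w_{n+1}\g|X_T|}\le e^{-w_n\g|Y|}+C\g\,\EE(Y).
\]
Fix a large~$\tau$, and iterate up to $n=\lceil\tau/\delta\rceil$, writing $t:=nT$. By Lemma~\ref{lem:energy}, the errors total $O(\g/(\delta\Lambda))=o(\g)$. Thus
\[
    \bE_i\{1-e^{-w_n\g|X_t|}\}\ge(\beta-\eps-o(1))\g,\qquad w_n\le\beta e^{-\eps\tau/2}.
\]
For $0\le s\le e^{\eps\tau/4}$, we have $1-e^{-w_ns}\le w_n(1+e^{\eps\tau/4})(1-e^{-s})$. By \eqref{apriori}, if $\tau$ is large enough, then
\[
    \bP_i(|X_t|>e^{\eps\tau/4}N)\ge(\beta-2\eps)\g .
\]

Let $f$ be a test function that is $0$ on $B(\tau^2\sqrt N/2)$ and $1$ outside $B(\tau^2\sqrt N)$. Put the functions $Q_{rT}f$, $0\le r\le n$, in~$\FF$. Iterating Lemma~\ref{lem:lin}(b) gives $P_tf(i)\le Ce^{(1+\beta)\tau-c\tau^3}+o(1)$, with $c$ and $C$ not depending on~$\tau$. This is at most $\eps$ for large~$\tau$. So more than $N$ patches outside $B(\tau^2\sqrt N)$ are occupied with probability at most~$\eps\g$. By Lemma~\ref{lem:energy}, $\EE(X_t)>N\Lambda^{-1/2}$ with probability $o(\g)$.

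Take $m$ from Lemma~\ref{lem:seed}. Only $O(\tau^{2d})$ boxes meet $B(\tau^2\sqrt N)$. Hence, if $\tau$ is large enough, $X_t$ contains an $m$-seed in one of them with probability at least $(\beta-4\eps)\g$. With probability tending to~$1$, the property in Lemma~\ref{lem:seed} holds for all these boxes, and then $\theta_i\ge(1-\eps)(\beta-4\eps)\g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\beta=V-1$, so that $\lambda=1$. Let $P'_T$ be the mean matrix of $Z_T$ restricted to $B(R\sqrt N)$. Its largest eigenvalue is $\exp\{T(\rho+k(0)/M-1)\}$. On the good event, Lemma~\ref{lem:lin}(b) shows that this is at most $1+V\delta+o(\delta)$.

For the opposite bound, put $f(z):=(1-|z|^2/\{(R-1)^2N\})_+$ in~$\FF$. On its support, $Q_Tf\ge f-C\delta/R^2$. By Lemma~\ref{lem:lin}(b) and (d), $P'_Tf\ge(1+V\delta)f-o(\delta)$ there. Tameness gives $\ip f1\le C\ip ff$, so that $\ip f{P'_Tf}\ge(1+V\delta-o(\delta))\ip ff$. This proves the first statement, and the second follows from Theorem~\ref{thm:main}.
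\end{proof}

\end{document}
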